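# The Levi problem for spaces that are only locally quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nemirovski proved that semistable quotients of Stein manifolds minus analytic sets of codimension at least two form a class closed under passing to pseudoconvex domains. We extend this to singular Stein spaces subject to a purely local condition. The main step solves the Levi problem over every normal Stein space which, outside a discrete set, is locally modelled on direct summands of smooth affine algebras. This covers reductive quotient singularities and all klt threefolds. By a recent counterexample of Kusakabe and Ohsawa, "klt" cannot be weakened to "log canonical".

## 1. Introduction

Complex spaces are normal, second countable and finite-dimensional, but not necessarily connected. A holomorphic map $q:Y\to X$ is *locally Stein* if every point of $X$ has a neighbourhood with Stein preimage. A *domain over* $X$ is a connected space $U$ with a locally biholomorphic map $U\to X$. It is *pseudoconvex* if this map is locally Stein. The Levi problem asks whether pseudoconvex domains over a Stein space are Stein.

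### Known results

The answer is positive over Stein manifolds, by Docquier and Grauert [DG]. It is also positive over Stein spaces with isolated singularities, by Andreotti and Narasimhan [AN] for open subsets and by Colţoiu and Diederich [CD] in general.

For a reductive group $G$, Nemirovski [Ne] introduced the class $\mathcal Q_G$ of semistable quotients $(\mathcal X-\Sigma)/\!/G$. Here $\mathcal X$ is a Stein $G$-manifold and $\Sigma$ is an invariant analytic set of codimension $\ge2$. Extending a method of Ueda [Ue], he proved:

1. Pseudoconvex domains over a space in $\mathcal Q_G$ belong to $\mathcal Q_G$.
2. Every domain $U$ over such a space is *holomorphically precomplete*: some holomorphic map from $U$ to a Stein space induces an isomorphism of algebras of holomorphic functions.

His proof solves the Levi problem over *global* reductive quotients of Stein manifolds. Stein orbifolds are such quotients, by way of their frame bundles. See [IMS] for recent applications of Ueda's method.

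In general the answer is negative. Kusakabe and Ohsawa [KO, Theorems 1.6 and 1.7] found a non-Stein pseudoconvex domain over $\mathbb C^*\times S$, where $S$ is a normal Stein surface with one cusp singularity. They also found a non-Stein locally Stein open subset of a normal Stein fourfold. The union problem, which asks whether an increasing union of Stein open subsets of a Stein space is Stein, is listed as open in [Co] and [KO].

### New results

**Definition.** A point $x\in X$ is a *summand point* if the germ $(X,x)$ is isomorphic to a germ of an affine variety $Q$ for which there exist

- a dominant morphism $\pi:M\to Q$ from a smooth irreducible affine variety, and
- a $\mathbb C[Q]$-linear map $\mathcal R:\mathbb C[M]\to\mathbb C[Q]$ with $\mathcal R(1)=1$.

Such a $Q$ is normal. We call $x$ a *reductive quotient point* if one can take $Q=M/\!/H$ with $H$ reductive and $\mathcal R$ the Reynolds operator. The space $X$ is *admissible* if all its points outside a closed discrete set are summand points.

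Smooth points, finite quotient singularities, toric singularities and all points of spaces in $\mathcal Q_G$ are reductive quotient points. No compatibility between the local models is required, and the singularities at the exceptional discrete set are arbitrary.

Call a holomorphic map $q:Y\to X$ *almost unramified* if it is locally biholomorphic over $X_{\rm reg}$ and $q^{-1}(X_{\rm sing})$ has codimension $\ge2$ in $Y$. Such a map may have infinitely many sheets, and it may have positive-dimensional fibres over $X_{\rm sing}$.

**Theorem A.** *Let $X$ be an admissible Stein space and let $q:Y\to X$ be almost unramified and locally Stein. Then $Y$ is Stein. In particular, every pseudoconvex domain over $X$ is Stein.*

Let $\mathcal Q_G^+$ be the class of semistable quotients $(\mathcal X-\Sigma)/\!/G$ in which $\mathcal X$ is an admissible Stein $G$-space and $\Sigma$ is an invariant analytic set of codimension $\ge2$ consisting of reductive quotient points.

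**Theorem B.** *Every pseudoconvex domain $U$ over $X=(\mathcal X-\Sigma)/\!/G\in\mathcal Q_G^+$ belongs to $\mathcal Q_G^+$. More precisely, it has such a presentation $U=(\mathcal Y-q^{-1}(\Sigma))/\!/G$ with $q:\mathcal Y\to\mathcal X$ equivariant and almost unramified.*

**Theorem C.** *If, moreover, all points of $\mathcal X$ are reductive quotient points, then every domain over $X$ is holomorphically precomplete.*

For smooth $\mathcal X$, Theorems B and C are the two theorems of [Ne]. We also obtain the following.

**Corollary D.** *Every pseudoconvex domain over a Stein threefold with klt singularities is Stein.*

**Theorem E.** *Let $X$ be a Stein space all of whose points are summand points. A domain over $X$ that is an increasing union of Stein open subsets is Stein.*

Cusps are log canonical, so by [KO] Corollary D fails for log canonical threefolds. Theorem A fails if ramification along hypersurfaces is allowed [Fo]. Theorem C fails if arbitrary isolated singularities are allowed (see [Co, §4]). Corollary D proves the klt case of Colţoiu's conjecture on locally Stein open subsets of Stein threefolds [Co, Conjecture 1]. We do not settle that conjecture in full, nor the klt case in higher dimensions.

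Section 8 gives a Stein space with toric singularities that is not a reductive quotient of any Stein space with isolated singularities. It is therefore not covered even by combining [Ne] with [CD].

### Method

Local quotient presentations need not glue. However, they produce multilinear differential operators on $X$. These form coherent sheaves, so Cartan's Theorem A globalizes them. We use them to define a plurisubharmonic (psh) function $\Psi$. A bound on $\Psi(y_i)$ gives bounded Taylor polynomials on the smooth model $M$. These behave as approximate characters of the function algebra, and a division theorem corrects them to evaluations at actual points. This yields a spherical shell in $Y$, whose Hartogs filling captures a subsequence of the $y_i$.

The use of finitely many projections to $\mathbb C^n$ and the patching at isolated points go back to [AN]. The use of $L^2$ estimates in this setting goes back to [FN]. Composing differential operators with a splitting is a familiar device in commutative algebra [Sm]. The local completions in Section 7 are those of [Ue] and [Ne].

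## 2. Standard facts

**(F1)** A domain over a Stein manifold is Stein if it is pseudoconvex or is an increasing union of Stein open sets [DG]. On a Stein domain over $\mathbb C^n$, minus the logarithm of the boundary distance is psh (Oka).

**(F2)** A space with a continuous strictly psh exhaustion is Stein. Sublevel sets of a continuous psh function on a Stein space are Runge [Na]. Consequently, by Stein's theorem on Runge exhaustions, a space is Stein if it carries a continuous psh function all of whose open sublevel sets are Stein. Plurisubharmonicity can be tested on holomorphic discs [FN].

**(F3)** Holomorphic maps from $Z$ to a Stein space $Y$ correspond to continuous algebra homomorphisms $\mathcal O(Y)\to\mathcal O(Z)$ [Fr]. Hence, if $Z\to Z'$ induces an isomorphism $\mathcal O(Z')\to\mathcal O(Z)$, every holomorphic map from $Z$ to a Stein space factors uniquely through $Z'$.

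**(F4)** Let $Z$ be a Stein manifold and $\lambda:Z\to\mathbb C^n$ a bounded locally biholomorphic map. Let $\varphi$ be psh on $Z$. Norms and integrals are taken in the coordinates $\lambda$. The theorems of Hörmander and Skoda [De, Chapter VIII, §§6 and 9] give:

(a) For a smooth $\bar\partial$-closed $(0,1)$-form $v$ with $\int|v|^2e^{-\varphi}<\infty$, there is $u$ with $\bar\partial u=v$ and $\int|u|^2e^{-\varphi}\le C\int|v|^2e^{-\varphi}$. The constant depends only on $\sup|\lambda|$.

(b) If $a\in\mathbb C^n$, $F\in\mathcal O(Z)$ and $I=\int|F|^2|\lambda-a|^{-2n-1}e^{-\varphi}<\infty$, then $F=\sum_\nu(\lambda_\nu-a_\nu)F_\nu$ with $F_\nu\in\mathcal O(Z)$ and
$$\sum_\nu\int|F_\nu|^2|\lambda-a|^{-2n+1}e^{-\varphi}\le(2n-1)I.$$

**(F5)** [Sn] A Stein space with a holomorphic action of a reductive group $H$ has a semistable quotient, which is normal and Stein. For affine varieties it agrees with the algebraic quotient. The quotient map is surjective and sends invariant analytic sets to closed sets. If a fibre consists of smooth points, the corresponding germ of the quotient is $(V/\!/H',0)$ for a reductive subgroup $H'\subset H$ and an $H'$-module $V$.

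**(F6)** [Ne, §2.4] Let $W_0=(\widetilde W-\widetilde\Sigma)/\!/H$ be a presentation of a space in $\mathcal Q_H$. Let $Z\to W_0$ be locally biholomorphic and locally Stein. Then $Z\times_{W_0}(\widetilde W-\widetilde\Sigma)$ has semistable quotient $Z$. It is the part over $\widetilde W-\widetilde\Sigma$ of a Stein $H$-manifold spread equivariantly and without ramification over $\widetilde W$.

## 3. Approximate characters

In Sections 3–5, $X$ is a connected Stein space of dimension $n\ge2$, and $q:Y\to X$ is almost unramified. We assume:

$(*)$ Every point of $X$ has a neighbourhood whose preimage is an increasing union of Stein open sets.

This property passes to smaller Stein neighbourhoods. By (F1), the preimage of every Stein open subset of $X_{\rm reg}$ is Stein.

Fix a Stein open set $X'\Subset X$, and put $Y'=q^{-1}(X')$ and $Y^\circ=q^{-1}(X'_{\rm reg})$. By normality and the open mapping theorem,
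$$\mathcal O(Y')=\mathcal O(Y^\circ)\quad\text{as Fréchet spaces.}\tag{1}$$
We identify functions on $X$ with their pull-backs to $Y$. Our goal is the following.

**Proposition 3.1.** *There is a continuous psh function $\Psi\ge0$ on $Y'$ with this property: if $\Psi(y_i)$ is bounded and $q(y_i)$ converges to a summand point of $X'$, then $(y_i)$ has a subsequence converging in $Y'$.*

### Boundary distances

For a holomorphic map $\lambda:X\to\mathbb C^n$, let $\mathcal J_\lambda$ be the product of the ideal sheaf of $X_{\rm sing}$ and the zeroth Fitting ideal of $\Omega^1_X/\sum_\nu\mathcal O_X\,d\lambda_\nu$. This ideal is coherent. On $X_{\rm reg}$ it is locally generated by the Jacobian of $\lambda$.

By Cartan's theorems, for every regular point there are a map $\lambda$ and a global section of $\mathcal J_\lambda$ not vanishing there. Descending chains of analytic sets stabilize on $X'$. So we can choose finitely many maps $\lambda_j$ and nonzero sections $h_j\in H^0(X,\mathcal J_{\lambda_j})$ such that the sets
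$$X_j=\{x\in X':h_j(x)\ne0\}$$
have union $X'_{\rm reg}$. Normalize so that $|h_j|\le1$ on $X'$.

Each $Y_j=q^{-1}(X_j)$ is a Stein manifold, spread by $\lambda_j$ over a bounded subset of $\mathbb C^n$. For $y\in Y_j$, let $\delta_j(y)$ be the largest $r\le1$ such that $\lambda_j$ maps a neighbourhood $B_j(y,r)\subset Y_j$ of $y$ biholomorphically onto the ball of radius $r$ about $\lambda_j(y)$. Then $-\log\delta_j$ is psh on $Y_j$, and
$$r/2\le\delta_j\le 3r/2\quad\text{on }B_j(y,r/2),\qquad r=\delta_j(y).\tag{2}$$
Put $\delta_j=0$ off $Y_j$ and $\delta=\max_j\delta_j$. The function $\delta$ is locally bounded away from zero on $Y^\circ$. Below, $c$ and $C$ denote positive constants independent of the points and functions considered.

**Lemma 3.2.** *On $Y_j$ we have $\delta_j\ge c|h_j|^2\delta^{2n}$.*

*Proof.* Let $y\in Y_j$ and $r=\delta(y)=\delta_{j'}(y)$. Identify $B_{j'}(y,r)$ with the unit ball by $(\lambda_{j'}-\lambda_{j'}(y))/r$. On this ball, $h_j$ and $F=\lambda_j$ are bounded independently of $y$.

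The function $h_j\operatorname{Jac}(\lambda_{j'})/\operatorname{Jac}(\lambda_j)$ is holomorphic on $X_{\rm reg}$. It is therefore holomorphic on $X$ and bounded on $X'$. Hence $|\det F'(0)|\ge c\varepsilon$, where $\varepsilon=r^n|h_j(y)|$.

Cauchy's estimates give $\|F'(0)^{-1}\|\le C/\varepsilon$. They also show that $h_j\ne0$ and $\|F'(0)^{-1}F'-\mathrm{Id}\|\le1/2$ on a ball of radius $c'\varepsilon$ about $0$. Thus $F$ is injective on this ball, and its image contains a ball of radius $c''\varepsilon^2$ about $F(0)$. ∎

Set
$$m=2n(n+3),\qquad \mu=2(m+n+3),\qquad m'=n\mu.$$
Fix a continuous exhaustion function $\theta\ge1$ of $Y^\circ$. Let $\mathcal B\subset\mathcal B'\subset\mathcal O(Y')$ be the Banach spaces defined by the norms
$$\|f\|=\sup_{Y^\circ}|f|\delta^m,\qquad \|f\|'=\sup_{Y^\circ}|f|\delta^{m'}/\theta.$$
We have $\|f\|'\le\|f\|$. By (1), both unit balls are bounded in $\mathcal O(Y')$. By Montel's theorem and the properness of $\theta$, the inclusion $\mathcal B\to\mathcal B'$ is compact.

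Norms of functionals always refer to $\mathcal B^*$. The evaluation functional $\mathrm{ev}_y$ depends continuously on $y$ in this norm.

### A division lemma

**Lemma 3.3.** *There are $c_0\in(0,1]$ and $C$ such that, for every $j$ and $y\in Y_j$, there is $E\in\mathcal B$ with the following properties, where $a=\lambda_j(y)$.*

1. *$\|E\|\le1$ and $|E(y)|=c_0|h_j(y)|^\mu/\delta_j(y)$, and $E$ vanishes at all other points of $q^{-1}(q(y))$.*
2. *If $\|f\|\le1$, then $E\,(f-f(y))=\sum_\nu(\lambda_{j\nu}-a_\nu)R_\nu$ with $\|R_\nu\|'\le C(1+|f(y)|)$.*

*Proof.* We begin with an observation. Suppose $g\in\mathcal O(Y_j)$, $\beta\in\{0,m\}$ and $\int|g|^2\delta_j^{2\beta+5}\le1$. The mean value inequality and (2) give $|g|\le C\delta_j^{-\beta-n-3}$. By Lemma 3.2,
$$|h_j^\mu g|\le C\delta^{-2n(\beta+n+3)}.\tag{3}$$
So $h_j^\mu g$ extends to $Y^\circ$ by Riemann's theorem, and then to $Y'$. The exponent in (3) is $-m$ for $\beta=0$ and $-m'$ for $\beta=m$.

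Let $r=\delta_j(y)$. Choose a cut-off function $0\le\chi\le1$ supported in $B_j(y,r/2)$, equal to $1$ on $B_j(y,r/4)$, with $|\bar\partial\chi|\le C/r$. By (F4)(a) and (2), there is $u$ on $Y_j$ with $\bar\partial u=\bar\partial\chi$ and
$$\int|u|^2|\lambda_j-a|^{-2n-1}\delta_j^5\le Cr^2.\tag{4}$$
The function $u$ is holomorphic near $\lambda_j^{-1}(a)$, and (4) forces it to vanish on that fibre. Hence $e=(\chi-u)/r$ is holomorphic, equals $1/r$ at $y$, and vanishes on the rest of the fibre. Also $\int|e|^2\delta_j^5\le C$. By (3), $E=c_0h_j^\mu e$ satisfies assertion 1 for a suitable $c_0$.

Now let $\|f\|\le1$, so that $|f|\le\delta_j^{-m}$ on $Y_j$. We claim that
$$\int|e|^2|f-f(y)|^2|\lambda_j-a|^{-2n-1}\delta_j^{2m+5}\le C(1+|f(y)|)^2.$$
The contribution of $u/r$ is bounded in this way by (4). On $B_j(y,r/2)$, the Schwarz lemma gives $|f-f(y)|\le Cr^{-m-1}|\lambda_j-a|$. So the contribution of $\chi/r$ is at most
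$$Cr^{-2}\,r^{-2m-2}\,r^{2m+5}\int_{|z|<r}|z|^{-2n+1}\le Cr^2.$$
This proves the claim.

By (F4)(b) and the boundedness of $\lambda_j$, we get $e\,(f-f(y))=\sum_\nu(\lambda_{j\nu}-a_\nu)F_\nu$ with $\int|F_\nu|^2\delta_j^{2m+5}\le C(1+|f(y)|)^2$. Put $R_\nu=c_0h_j^\mu F_\nu$ and apply (3). ∎

Define
$$\rho=c_0\max_j|h_j|^\mu.$$
This is a continuous function $X'\to[0,1]$ with zero set $X'_{\rm sing}$. Assertion 1 of the lemma shows that
$$\|\mathrm{ev}_y-\mathrm{ev}_{y'}\|\ge\rho(x)\quad\text{for distinct }y,y'\in q^{-1}(x),\ x\in X'_{\rm reg}.\tag{5}$$

### Correcting approximate characters

Fix $A\ge1$. An *$\varepsilon$-character over $x\in X'_{\rm reg}$* is a linear functional $\ell$ on $\mathcal O(Y')$ such that, for all $f,g\in\mathcal B'$ and all $j,\nu$,
$$|\ell(f)|\le A\|f\|',\qquad |\ell(fg)-\ell(f)\ell(g)|\le\varepsilon\|f\|'\|g\|',\qquad |\ell(\lambda_{j\nu}-\lambda_{j\nu}(x))|\le\varepsilon.$$

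**Lemma 3.4.** *There is $C_1=C_1(A)$ with the following property. Let $\ell$ be an $\varepsilon$-character over $x$, let $y\in q^{-1}(x)$, and suppose $\|\ell-\mathrm{ev}_y\|\le\rho(x)/2$. Then*
$$\|\ell-\mathrm{ev}_y\|\le C_1\varepsilon/\rho(x).$$
*Moreover, $\delta_j(y)\ge\rho(x)/(A+1)$ for every $j$ maximizing $|h_j(x)|$.*

*Proof.* The hypothesis gives $\|\mathrm{ev}_y\|\le A+1$. Take such a $j$ and the function $E$ of Lemma 3.3. Then $\rho(x)/\delta_j(y)=|E(y)|\le A+1$, which proves the last assertion. Since $|E(y)|\ge\rho(x)$, we also have $|\ell(E)|\ge\rho(x)/2$.

For $\|f\|\le1$, the number $\ell(E)(\ell(f)-f(y))$ differs by at most $\varepsilon$ from
$$\ell\big(E(f-f(y))\big)=\sum_\nu\ell\big((\lambda_{j\nu}-\lambda_{j\nu}(x))R_\nu\big).$$
Here $\|R_\nu\|'\le C(A+2)$, so each summand is $O(\varepsilon)$ by the definition of an $\varepsilon$-character. Divide by $\ell(E)$. ∎

**Lemma 3.5.** *Let $T$ be a connected metric space and $x:T\to X'_{\rm reg}$ a continuous map. Let $\ell_t$ be an $\varepsilon_t$-character over $x(t)$, depending continuously on $t$ in $\mathcal B^*$, with*
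$$8C_1\varepsilon_t\le\rho(x(t))^2.$$
*Suppose $\|\ell_{t_0}-\mathrm{ev}_{y_0}\|\le\rho(x(t_0))/2$ for some $t_0$ and some $y_0$ over $x(t_0)$. Then $x$ has a continuous lift $s:T\to Y^\circ$ with $s(t_0)=y_0$ and*
$$\|\ell_t-\mathrm{ev}_{s(t)}\|\le\rho(x(t))/8.$$

*Proof.* Let $T_0$ be the set of $t$ for which some $y$ over $x(t)$ satisfies $\|\ell_t-\mathrm{ev}_y\|\le\rho(x(t))/2$. By Lemma 3.4 this distance is then at most $\rho(x(t))/8$. By (5), $y$ is unique; call it $s(t)$. Local sections of $q$ and the continuity of $\mathrm{ev}$ show that $T_0$ is open and $s$ is continuous on it.

It remains to show that $T_0$ is closed. Let $t_i\to t$ with $t_i\in T_0$. After passing to a subsequence, one index $j$ maximizes $|h_j(x(t_i))|$ for all $i$. Then $x(t)\in X_j$, and Lemma 3.4 gives $\delta_j(s(t_i))\ge4b$ for some $b>0$.

Choose a neighbourhood $O\subset X_j$ of $x(t)$ which $\lambda_j$ maps biholomorphically onto a ball of radius at most $b$. For large $i$, put
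$$\sigma_i=\big(\lambda_j|_{B_j(s(t_i),2b)}\big)^{-1}\circ\lambda_j:O\to Y_j.$$
This map sends $x(t_i)$ to $s(t_i)$. It is a section of $q$ near $x(t_i)$, and hence on $O$. On its image, $\delta\ge2b$. The functions $f\circ\sigma_i$ with $\|f\|\le1$ are therefore uniformly bounded, and so equicontinuous. It follows that
$$\|\ell_t-\mathrm{ev}_{\sigma_i(x(t))}\|\le\rho(x(t))/8+o(1).$$
Thus $t\in T_0$. ∎

## 4. Differential operators and summand points

### Definition of $\Psi$

Let $\mathcal P^k$ be the coherent sheaf of principal parts of order $k$ on $X$. Over $X_{\rm reg}$ it is the bundle of $k$-jets of functions. For $k,l\ge1$, consider the coherent sheaf
$$\mathcal D_{k,l}=\mathcal Hom\big((\mathcal P^k)^{\otimes l},\mathcal O_X\big).$$
By normality, its sections over an open set $W$ are exactly the holomorphic $l$-linear forms on the $k$-jet bundle of $W_{\rm reg}$. Such a section $P$ can be applied to $f_1,\dots,f_l\in\mathcal O(Y')$. It gives a holomorphic function $P(f_1,\dots,f_l)$ on $Y^\circ\cap q^{-1}(W)$.

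If $P$ is a global section, the functions $P(f_1,\dots,f_l)$ with all $\|f_\nu\|'\le1$ form a bounded subset of $\mathcal O(Y^\circ)=\mathcal O(Y')$. This family is equicontinuous on $Y'$. So the supremum $\Psi_P$ of their moduli is continuous and psh on $Y'$.

For each $(k,l)$, use Cartan's Theorem A to choose finitely many global sections generating $\mathcal D_{k,l}$ over $X'$. Enumerate all chosen sections as $P_1,P_2,\dots$, and put
$$\Psi=\sum_\nu\eta_\nu\Psi_{P_\nu},$$
with $\eta_\nu>0$ so small that the series converges locally uniformly. Then $\Psi$ is continuous and psh.

Expressing a germ through the generators gives the following property. If $y_i\in Y^\circ$, $q(y_i)\to x_0\in X'$ and $\Psi(y_i)$ is bounded, then for every germ $P\in(\mathcal D_{k,l})_{x_0}$,
$$\sup_{\|f_\nu\|'\le1}|P(f_1,\dots,f_l)(y_i)|=O(1)\qquad(i\to\infty).\tag{6}$$

### Two algebraic lemmas

**Lemma 4.1.** *In the definition of a summand point, or of a reductive quotient point, one can choose $\pi:M\to Q$ so that preimages of locally closed analytic sets of codimension $\ge2$ have codimension $\ge2$.*

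*Proof.* Let $d=\dim M$ and $n=\dim Q$. The set $J$ of points at which the fibre of $\pi$ has dimension greater than $d-n$ is a proper Zariski closed subset of $M$. It is a union of fibre components of dimension at least $d-n+1$. Hence $\dim\overline{\pi(J)}\le n-2$.

Let $D$ be the union of the components of $J$ of codimension one. Since $M$ is smooth and affine, $M-D$ is affine. Localizing $\mathcal R$ gives a map $\pi_*\mathcal O_M\to\mathcal O_Q$ of algebraic sheaves. For $f\in\mathbb C[M-D]$, it produces a regular function on $Q-\overline{\pi(D)}$, which extends to $Q$ by normality. Thus $M-D$ can replace $M$.

If $Q=M/\!/H$, then $D$ is invariant. An invariant function on $M-D$ descends to $Q-\overline{\pi(D)}$ and extends to $Q$. So $(M-D)/\!/H=Q$.

After the replacement, $J$ has codimension $\ge2$, and the fibres have dimension $d-n$ off $J$. The assertion follows by counting dimensions. ∎

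**Lemma 4.2.** *Let $\Gamma_i\subset\mathbb C^N$ be algebraic sets of pure dimension $e\le N-2$ and bounded degree. Let $\Lambda_i$ be linear functionals on $\mathbb C[w_1,\dots,w_N]$ such that $\Lambda_i(1)=1$ and $\Lambda_i$ vanishes on the ideal of $\Gamma_i$. Suppose $\Lambda_i(\phi)$ is bounded for each polynomial $\phi$. Then some bounded set meets infinitely many $\Gamma_i$.*

*Proof.* Suppose not. Pass to a subsequence along which the degree is constant and the normalized Chow forms $\mathrm{Ch}_i$ of $\overline{\Gamma_i}\subset\mathbb P^N$ converge. The limit is the Chow form of an effective $e$-cycle. Its support $\Gamma$ is the limit of the sets $\overline{\Gamma_i}$, so it lies in the hyperplane at infinity $H_\infty$.

Choose a linear subspace $\Pi\subset H_\infty$ of dimension $N-e-2$ disjoint from $\Gamma$. Put $\phi_i(w)=\mathrm{Ch}_i(\Pi\wedge(1,w))$, the value of the Chow form on the span of $\Pi$ and $w$. These polynomials have bounded degree and converge to a polynomial $\phi$. Each $\phi_i$ vanishes on $\Gamma_i$.

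The span of $\Pi$ and $w$ meets $H_\infty$ only in $\Pi$, so it misses $\Gamma$. Thus $\phi$ has no zeros and is a nonzero constant. But then $0=\Lambda_i(\phi_i)=\phi+\Lambda_i(\phi_i-\phi)\to\phi$, a contradiction. ∎

### Lifting jets to the smooth model

Let $x_0\in X'$ be a summand point, and choose $(M,\pi,\mathcal R)$ as in Lemma 4.1. Embed $M$ as a closed subvariety of an affine space, and put $d=\dim M$. Identify a neighbourhood of $x_0$ in $X'$ with an open subset of $Q$. Let $Q_0\subset Q_{\rm reg}$ be a dense Zariski open set over which $\pi$ is smooth.

**Lemma 4.3.** *Suppose that $\Psi(y_i)$ is bounded, $x_i=q(y_i)\in Q_0$ and $x_i\to x_0$. Let $\sigma_i$ be the local inverse of $q$ with $\sigma_i(x_i)=y_i$. Fix $k\ge1$. After passing to a subsequence, there are points $v_i\in\pi^{-1}(x_i)$ converging to some $v_\infty\in M$ such that, in any fixed coordinates at $v_\infty$,*
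$$|\partial^\alpha(f\circ\sigma_i\circ\pi)(v_i)|\le C\|f\|'\qquad(|\alpha|\le k,\ f\in\mathcal B'),$$
*for all large $i$, with $C$ independent of $i$.*

*Proof.* Let $D_1,\dots,D_r$ generate the $\mathbb C[M]$-module of algebraic differential operators of order $\le k$ on $M$. Each map $f\mapsto D_\alpha(f\circ\pi)$ is a differential operator of order $\le k$ from $\mathbb C[Q]$ to the $\mathbb C[Q]$-module $\mathbb C[M]$. Since $\mathcal R$ is $\mathbb C[Q]$-linear, for any $g\in\mathbb C[M]$ the formula
$$P(f_1,\dots,f_l)=\mathcal R\Big(g\prod_{\nu=1}^lD_{\alpha_\nu}(f_\nu\circ\pi)\Big)\tag{7}$$
defines a section of $\mathcal D_{k,l}$ near $x_0$.

The fibre $F_i=\pi^{-1}(x_i)$ is reduced. Reducing $\mathcal R$ modulo the maximal ideal of $x_i$ gives a functional $\mathcal R_i:\mathbb C[F_i]\to\mathbb C$ with $\mathcal R_i(1)=1$. In particular $F_i$ is nonempty. It has pure dimension $d-n$. The value of (7) at $x_i$ is obtained by restricting the expression in parentheses to $F_i$ and applying $\mathcal R_i$.

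Let $K_i$ be the bounded set of $k$-jets at $x_i$ of the functions $f\circ\sigma_i$ with $\|f\|'\le1$. Let $p$ be the dimension of the jet space. Choose $\xi_{i1},\dots,\xi_{ip}\in K_i$ so that every element of $K_i$ is a linear combination of them with coefficients of modulus at most $2$. To do so, take a basis of the span of $K_i$ inside $K_i$ whose determinant has at least half the supremal modulus, and pad with zeros.

The functions $D_\alpha(\xi_{i\beta}\circ\pi)$ on $F_i$ form a map $b_i:F_i\to\mathbb C^{rp}$. Each jet is represented by a polynomial of degree $\le k$ in fixed affine coordinates of $Q$. So the graphs $\Gamma_i$ of the $b_i$ are defined by equations of bounded degree, and hence have bounded degree.

For a polynomial $\phi$ on the ambient space of these graphs, set
$$\Lambda_i(\phi)=\mathcal R_i\big(v\mapsto\phi(v,b_i(v))\big).$$
If $\phi$ involves only $v$, this equals $\mathcal R(\phi)(x_i)$ and is bounded. For any other monomial $\phi$, it is the value of one fixed operator (7) on jets from $K_i$. It is then bounded by (6).

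Lemma 4.2 gives a subsequence and points $v_i\in F_i$ for which $(v_i,b_i(v_i))$ is bounded. We may assume $v_i\to v_\infty\in M$. By the choice of the $\xi_{i\beta}$, we have $|D_\alpha(f\circ\sigma_i\circ\pi)(v_i)|\le C\|f\|'$. Near $v_\infty$, each coordinate derivative of order $\le k$ is a holomorphic linear combination of the $D_\alpha$. The estimate follows. ∎

## 5. Proof of Proposition 3.1

Let $\Psi(y_i)$ be bounded, and let $q(y_i)$ converge to a summand point $x_0\in X'$. We keep the notation of Lemma 4.3. Points over $Q_0$ are dense in the preimage of a neighbourhood of $x_0$, and $\Psi$ is continuous. After moving each $y_i$ by less than $1/i$ in a fixed metric on $Y'$, we may assume $q(y_i)\in Q_0$.

**Step 1: the order of the jets.** Let $I\subset\mathbb C[Q]$ be the ideal of $Q_{\rm sing}$. By Lemma 4.1 and prime avoidance, there is a pair $g=(g_1,g_2)$ of elements of $I\,\mathbb C[M]$ whose common zero set has codimension $\ge2$. The common zero set of the $h_j$ near $x_0$ is $Q_{\rm sing}$. The analytic Nullstellensatz at $x_0$ therefore gives an integer $N_0\ge1$ such that
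$$\rho\circ\pi\ge c|g|^{N_0}\tag{8}$$
near each point of $\pi^{-1}(x_0)$. Here $c$ may depend on the point, but $N_0$ does not.

There is also an integer $L\ge1$ such that every $v\in M$ has centred holomorphic coordinates $z=(z',z'')\in\mathbb C^2\times\mathbb C^{d-2}$ in which
$$|g(z',0)|\ge c|z'|^L\quad\text{for small }z'.\tag{9}$$
Again only $L$ is required to be independent of $v$. This is clear if $g(v)\ne0$. Otherwise, cut $M$ by a general affine subspace of codimension $d-2$ through $v$. The section is a smooth surface near $v$, and $v$ is an isolated zero of $g$ on it. By Bézout's theorem its multiplicity is at most $L=\deg M\cdot\deg g_1\cdot\deg g_2$. An ideal of colength at most $L$ contains the $L$-th power of the maximal ideal, which gives (9).

Put $\kappa=N_0L$ and apply Lemma 4.3 with $k=2\kappa$. Take coordinates as in (9) at $v_\infty$. Thus $v_i\to0$.

**Step 2: approximate characters.** For $f\in\mathcal O(Y')$, let $\ell_{i,z}(f)$ be the value at $z$ of the degree $k$ Taylor polynomial of $f\circ\sigma_i\circ\pi$ at $v_i$. By Lemma 4.3, the coefficients of this polynomial are bounded by $C\|f\|'$.

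The Taylor polynomial of a product differs from the product of the Taylor polynomials only by the terms of degree greater than $k$. Taylor's formula applies uniformly to the fixed functions $\lambda_{j\nu}\circ\pi$. So there are constants $A,C_2$ such that $\ell_{i,z}$ is a $C_2|z-v_i|^{k+1}$-character over $\pi(z)$. This holds for all large $i$ and all $z$ in a fixed neighbourhood of $0$ with $\pi(z)\in X'_{\rm reg}$.

Let $C_1=C_1(A)$. The inequality required in Lemma 3.5 becomes
$$8C_1C_2|z-v_i|^{2\kappa+1}\le\rho(\pi(z))^2.\tag{10}$$

**Step 3: a segment and a shell.** By (9), one of $g_1,g_2$ vanishes to order $L'\le L$ on the $z_1$-axis. Let $e_1$ be the first coordinate vector. By Weierstrass preparation there are $c,r_0>0$ and numbers $\zeta_{i\nu}$ such that, for large $i$,
$$|g(v_i+\zeta e_1)|\ge c\prod_{\nu=1}^{L'}|\zeta-\zeta_{i\nu}|\qquad(|\zeta|\le r_0).$$
Choose $\omega_i$ of modulus one making an angle of at least $1/L$ with every nonzero $\zeta_{i\nu}$. Then $|t\omega_i-\zeta_{i\nu}|\ge t\sin(1/L)$ for $t>0$.

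Put $\gamma_i(t)=v_i+t\omega_ie_1$. After decreasing $r_0$, (8) and (9) give a constant $c_1>0$, independent of $i$, with
$$\rho(\pi(\gamma_i(t)))\ge c_1t^\kappa\quad(0<t\le r_0),\qquad \rho(\pi(z',0))\ge c_1|z'|^\kappa\quad(|z'|\le r_0).\tag{11}$$

Fix $r\in(0,r_0)$ with $8C_1C_2r<c_1^2$. Take it so small that Step 2 applies on $\{|z|\le3r\}$ and $\pi$ maps this ball into a neighbourhood $W\subset X'$ as in $(*)$. By (11), inequality (10) holds on $\gamma_i((0,r])$.

On the sphere $\{|z'|=r,\ z''=0\}$, (10) holds strictly with $v_i$ replaced by $0$. By continuity there is $b\in(0,r)$ such that, for all large $i$, both (10) and $\rho\circ\pi>0$ hold on the connected shell
$$S=\{\,\big||z'|-r\big|<b,\ |z''|<b\,\}.$$
Define $S'\Subset S$ in the same way with $b/2$ in place of $b$. Put
$$\Omega=\{|z'|<r+b/2,\ |z''|<b/2\}.$$
For large $i$ we have $\gamma_i(r)\in S'$ and $\gamma_i([0,r])\subset\Omega$.

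**Step 4: lifting the shell.** Fix a large $i$. The unit ball of $\mathcal B$ is uniformly bounded near $y_i$, so Taylor's formula gives
$$\|\ell_{i,\gamma_i(t)}-\mathrm{ev}_{\sigma_i(\pi(\gamma_i(t)))}\|=O(t^{k+1})\qquad(t\to0).$$
The constant here may depend on $i$. By (11), the left side is at most $\rho(\pi(\gamma_i(t)))/2$ for small $t>0$.

Apply Lemma 3.5 to the connected set $T_i=S\cup\gamma_i((0,r])$, starting at such a point. We obtain a continuous map $s_i:T_i\to Y^\circ$ with
$$q\circ s_i=\pi,\qquad \|\ell_{i,z}-\mathrm{ev}_{s_i(z)}\|\le\rho(\pi(z))/8.\tag{12}$$
It is holomorphic on $S$. By uniqueness of lifts, $s_i\circ\gamma_i=\sigma_i\circ\pi\circ\gamma_i$ for small $t>0$. Hence $s_i(\gamma_i(t))\to y_i$ as $t\to0$.

**Step 5: the lifts coincide.** Fix $z_*\in S$. The functionals $\ell_{i,z_*}$ are uniformly bounded on $\mathcal B'$. Since $\mathcal B\to\mathcal B'$ is compact, they form a relatively compact subset of $\mathcal B^*$. Pass to a subsequence whose mutual distances are less than $\rho(\pi(z_*))/2$.

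By (12) and (5), all the points $s_i(z_*)$ coincide. Since $S$ is connected, all the maps $s_i|_S$ equal one map $s$.

**Step 6: filling the shell.** By $(*)$, the compact set $s(\overline{S'})$ lies in a Stein open subset of $q^{-1}(W)$. Hartogs' theorem gives $\mathcal O(\Omega)=\mathcal O(S')$. By (F3), $s|_{S'}$ extends to a holomorphic map $\hat s:\Omega\to Y'$. The identity theorem gives $q\circ\hat s=\pi$.

On $(0,r]$, the paths $\hat s\circ\gamma_i$ and $s_i\circ\gamma_i$ lift the same path in $X'_{\rm reg}$ and agree at $t=r$. They therefore coincide. Letting $t\to0$ gives $y_i=\hat s(v_i)$. Thus $y_i\to\hat s(0)\in Y'$. ∎

## 6. Proofs of Theorem A, Corollary D and Theorem E

We may assume that $X$ is connected. We may also assume $\dim X\ge2$, since otherwise $X$ is smooth and (F1) applies. Fix a smooth strictly psh exhaustion $\tau\ge0$ of $X$. We need a standard patching argument.

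**Lemma 6.1.** *Let $q:Y\to X$ be a locally Stein map to a Stein space. If $Y$ has a continuous psh exhaustion $\Phi$, then $Y$ is Stein.*

*Proof.* Fix $c$ and put $K=\{\Phi\le c\}$. Choose finitely many open sets $W_\alpha$ with Stein preimages, and smooth functions $\chi_\alpha:X\to[0,1]$ compactly supported in $W_\alpha$, such that $\max_\alpha\chi_\alpha=1$ on $q(K)$.

Choose smooth strictly psh functions $\varphi_\alpha$ on $q^{-1}(W_\alpha)$, scaled so that $|\varphi_\alpha|<1/3$ on $K\cap q^{-1}(\operatorname{supp}\chi_\alpha)$. Take $C$ so large that each $\chi_\alpha+C\tau$ is psh. On $\{\Phi<c\}$ define
$$\psi(y)=\max_{\alpha:\ \chi_\alpha(q(y))>0}\big(\varphi_\alpha+\chi_\alpha\circ q+C\tau\circ q\big)(y).$$
An index with $\chi_\alpha(q(y))<1/3$ never attains the maximum. So $\psi$ is bounded, continuous and strictly psh. Then $\psi+1/(c-\Phi)$ is a strictly psh exhaustion of $\{\Phi<c\}$. Apply (F2). ∎

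*Proof of Theorem A.* Let $X'=\{\tau<c\}$, and take $\Psi$ from Proposition 3.1. The set $X'$ contains only finitely many non-summand points $x_\alpha$. By the proposition, $\Psi$ is proper on the preimage of every compact subset of $X'$ avoiding these points.

Choose disjoint neighbourhoods $W_\alpha\subset X'$ of the $x_\alpha$ with Stein preimages, and smaller neighbourhoods $W'_\alpha\Subset W_\alpha$. Let $\varphi_\alpha$ be a continuous psh exhaustion of $q^{-1}(W_\alpha)$. Since $\Psi$ is proper on $q^{-1}(\partial W'_\alpha)$, there is a convex increasing function $\chi$ with $\chi(t)\ge t$ and $\chi\circ\Psi>\varphi_\alpha$ on this set, for every $\alpha$.

Define $\Psi_1=\max(\chi\circ\Psi,\varphi_\alpha)$ over $W'_\alpha$, and $\Psi_1=\chi\circ\Psi$ elsewhere. This function is nonnegative, continuous and psh. It is proper over every compact subset of $X'$. Hence $\Psi_1+1/(c-\tau\circ q)$ is a psh exhaustion of $Y'$.

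By Lemma 6.1, applied to $Y'\to X'$, the space $Y'=\{\tau\circ q<c\}$ is Stein. This holds for every $c$, so $Y$ is Stein by (F2). ∎

*Proof of Corollary D.* A klt complex space has finite quotient singularities outside an analytic set of codimension at least three [GK, Lemma 5.8]. So a klt threefold is admissible. ∎

*Proof of Theorem E.* Let $q:Y\to X$ be the domain. Condition $(*)$ holds, so Proposition 3.1 applies to $X'=\{\tau<c\}$. Since $q$ is locally biholomorphic,
$$\Psi+\tau\circ q+\frac1{c-\tau\circ q}$$
is a continuous strictly psh exhaustion of $Y'$. Apply (F2). ∎

## 7. Proofs of Theorems B and C

**Lemma 7.1.** *Let $\Sigma\subset\mathcal X$ be an analytic set of codimension $\ge2$ consisting of reductive quotient points. Let $p:Z\to\mathcal X-\Sigma$ be locally biholomorphic and locally Stein. Then $p$ extends to an almost unramified, locally Stein map $q:\mathcal Y\to\mathcal X$ with $Z=\mathcal Y-q^{-1}(\Sigma)$. The set $q^{-1}(\Sigma)$ has codimension $\ge2$ and consists of reductive quotient points.*

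*Proof.* For $x\in\Sigma$, identify a small Stein neighbourhood $W$ of $x$ with an open subset of $M/\!/H$, chosen as in Lemma 4.1. If $x$ is smooth, take $H$ trivial. Then $\widetilde W=\pi^{-1}(W)$ is a Stein manifold, and $\pi^{-1}(\Sigma\cap W)$ has codimension $\ge2$ in it.

Apply (F6) to $p^{-1}(W)\to W-\Sigma$. We obtain a Stein $H$-manifold $Z^*$ spread over $\widetilde W$. By (F5), $\mathcal Y_W=Z^*/\!/H$ is a normal Stein space all of whose points are reductive quotient points. It has an induced map $q_W:\mathcal Y_W\to W$, and $q_W^{-1}(W-\Sigma)=p^{-1}(W)$. If $H$ is trivial, $q_W$ is locally biholomorphic.

The preimage of $q_W^{-1}(\Sigma)$ under the surjection $Z^*\to\mathcal Y_W$ has codimension $\ge2$. Hence $q_W^{-1}(\Sigma)$ has empty interior. If it contained a hypersurface, that hypersurface would be defined by one equation near a general point, by normality. Its preimage would then contain a hypersurface, which is impossible. So $q_W^{-1}(\Sigma)$ has codimension $\ge2$.

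For a Stein open set $O\subset W_1\cap W_2$, the spaces $q_{W_1}^{-1}(O)$ and $q_{W_2}^{-1}(O)$ are normal and Stein. Both contain $p^{-1}(O)$ with complement of codimension $\ge2$. By (F3), the identity of $p^{-1}(O)$ extends uniquely to an isomorphism between them over $O$. These isomorphisms glue $Z$ and the $\mathcal Y_W$ to the required space over $\mathcal X$. ∎

The map $q$ may be ramified or have positive-dimensional fibres. This is why Theorem A is needed for almost unramified maps.

*Proof of Theorem B.* Put $\mathcal U=U\times_X(\mathcal X-\Sigma)$. The projection $\mathcal U\to U$ is a semistable quotient, since this property is local on the base. The projection $\mathcal U\to\mathcal X-\Sigma$ is locally biholomorphic. It is locally Stein because, over a small open subset of $X$, the space $\mathcal U$ is a closed subspace of a product of two Stein spaces.

Lemma 7.1 gives $q:\mathcal Y\to\mathcal X$ with $\mathcal U=\mathcal Y-q^{-1}(\Sigma)$. By Theorem A, $\mathcal Y$ is Stein. Its non-summand points lie over a closed discrete subset of $\mathcal X$ disjoint from $\Sigma$, over which $q$ is locally biholomorphic. So $\mathcal Y$ is admissible.

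By normality and (F3), the action map $G\times\mathcal U\to\mathcal Y$ extends to $G\times\mathcal Y$. By density, the extension is an action and $q$ is equivariant. Thus $U=(\mathcal Y-q^{-1}(\Sigma))/\!/G\in\mathcal Q_G^+$. ∎

*Proof of Theorem C.* Let $U$ be any domain over $X$, and define $\mathcal U$ as above. Let $\mathcal U_0$ be its part over $\mathcal X_{\rm reg}$. Let $Z$ be the componentwise envelope of holomorphy of $\mathcal U_0$ over the manifold $\mathcal X_{\rm reg}$. By the Cartan–Thullen–Oka theorem, $Z\to\mathcal X_{\rm reg}$ is locally Stein (see [Ne, §3.1]).

Apply Lemma 7.1 with $\mathcal X_{\rm sing}$ in place of $\Sigma$, and then Theorem A. We obtain a Stein space $\mathcal Y$ with
$$\mathcal O(\mathcal Y)=\mathcal O(Z)=\mathcal O(\mathcal U_0)=\mathcal O(\mathcal U).$$
By (F3), this identification is induced by a holomorphic map $\mathcal U\to\mathcal Y$.

Holomorphic functions on $G\times\mathcal U$ are holomorphic maps $G\to\mathcal O(\mathcal U)$. Hence $\mathcal O(G\times\mathcal U)=\mathcal O(G\times\mathcal Y)$, and likewise with $G\times G$ in place of $G$. By the existence and uniqueness in (F3), $G$ acts holomorphically on $\mathcal Y$ so that $\mathcal U\to\mathcal Y$ is equivariant.

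The induced map $U\to\mathcal Y/\!/G$ has Stein target, and
$$\mathcal O(\mathcal Y/\!/G)=\mathcal O(\mathcal Y)^G=\mathcal O(\mathcal U)^G=\mathcal O(U).\qquad∎$$

## 8. The extension is strict

**Example 8.1.** Let $X\subset\mathbb C^4$ be the cone over a nodal surface of degree at least four in $\mathbb P^3$, with at least one node. It is normal and singular along lines. Away from the vertex its singularities are transversally of type $A_1$, so $X$ is admissible. The vertex is not a rational singularity, so by (F5) and Boutot's theorem [Bo], $X$ lies in no $\mathcal Q_G$. With the trivial action it lies in every $\mathcal Q_G^+$. Hence $\mathcal Q_G\subsetneq\mathcal Q_G^+$ for every $G$.

Even when all points are reductive quotient points, a global presentation need not exist.

**Proposition 8.2.** *There is a connected Stein fourfold with toric singularities that is not of the form $\mathcal X/\!/G$ with $G$ reductive and $\mathcal X$ Stein with at most isolated singularities.*

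*Proof.* For $r\ge4$, choose a rational convex $r$-gon inside the triangle with vertices $e_1,e_2,e_3\in\mathbb R^3$, having $[e_2,e_3]$ as an edge. Let $Z_r$ be the affine toric threefold of the cone over it, and let $o_r$ be its fixed point. The toric morphism $Z_r\to\mathbb C^3$ is an isomorphism over $\{z_1\ne0\}$. The closure of the punctured $z_1$-axis in $Z_r$ contains $o_r$ and maps isomorphically onto that axis.

For each $r$, replace the part $\{|z_1-r|<1/2\}$ of $\mathbb C^3$ by the part $\{|z_1|<1/2\}$ of $Z_r$, using translation in $z_1$. The resulting threefold contains a closed copy of $\mathbb C$ through all the $o_r$. By Siu's theorem [Si], this curve has a connected Stein neighbourhood $X_0$. Put $X=X_0\times\mathbb C$.

Suppose $X=\mathcal X/\!/G$ as in the statement. The singular set of $\mathcal X$ is countable. So for each $r$, the fibre over some point $x=(o_r,w)$ consists of smooth points. By (F5), $(X,x)\cong(V/\!/H,0)$ with $H\subset G$ reductive. We claim that the divisor class group of this analytic germ has rank at most $\dim G$.

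Let $\pi:V\to V/\!/H$ be the quotient map, and let $D$ be an effective divisor on a small neighbourhood $W$ of $0$. Define $W$ by inequalities on homogeneous invariants, so that $\pi^{-1}(W)$ is Stein and star-shaped. Pull back $D$ over $W_{\rm reg}$ and take the closure. The resulting invariant divisor is the divisor of a holomorphic function $f_D$.

The lowest homogeneous term of $f_D$ is semi-invariant for some character $\chi_D$ of $H$. Average $f_D$ against $\chi_D^{-1}$ over a maximal compact subgroup. This gives a semi-invariant function $uf_D$ with $u(0)=1$. The zero set of $u$ is closed and invariant and misses $0$, so it misses $\pi^{-1}(0)$. After shrinking $W$, we may therefore assume that $f_D$ is semi-invariant.

If $\prod_\nu\chi_{D_\nu}^{n_\nu}=1$, then $\prod_\nu f_{D_\nu}^{n_\nu}$ is invariant. It descends to a meromorphic function with divisor $\sum_\nu n_\nu D_\nu$ on $W_{\rm reg}$, and hence on $W$. The character group of $H$ has rank at most $\dim G$, which proves the claim.

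On the other hand, a torus-invariant divisor of $Z_r$ that is principal at $o_r$ is the divisor of a character. So the $r$ invariant prime divisors, multiplied by $\mathbb C$, generate a subgroup of rank $r-3$ in the class group of $(X,x)$. This is a contradiction for $r>\dim G+3$. ∎

Theorems A, B, C and E all apply to this fourfold.
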